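\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\grad}{\nabla}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\NS}{NS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Testing surface area by finding a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sharpening a result of Kothari et al., Neeman proved that every set $A$ is
close to a set whose surface area is bounded in terms of the noise
sensitivity of $A$, with an asymptotically optimal constant. His theorem
holds for diffusions with curvature bounded below, and it shows that
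surface area can be tested to any accuracy.

We give a simpler proof. Once the points most sensitive to noise are
deleted, $A$ is separated from its complement by a gap, and we draw the new
boundary inside that gap. The argument also reduces Neeman's error term
from $O(\eta/\sqrt{\log(1/\eta)})$ to $e^{-\Omega(1/\eta^2)}$, which is
optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

Suppose that we have membership queries to a set $A$ and wish to know
whether its surface area is small. Finitely many queries cannot settle
this, because a tiny piece of $A$ may carry an enormous boundary. They can,
however, tell us how often a small random step crosses between $A$ and its
complement. This note gives a short proof that if such crossings are rare,
then $A$ is close to a set of small surface area.

\paragraph{Testing surface area}
A tester with parameters $S, \epsilon, \delta$ should accept sets of surface
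area at most $S$. It should reject sets that cannot be brought down to
surface area $(1+\delta)S$ by a change of measure $\epsilon$. Kearns and
Ron~\cite{KR} and Balcan et al.~\cite{BBBY} studied this problem in
dimension one. Kothari et al.~\cite{KNOW} gave a tester in every dimension,
with an approximation factor of about $4/\pi$, and Neeman~\cite{Neeman}
showed that essentially the same tester works for every $\delta>0$. His
theorem has recently been used to test halfspaces in the relative-error
model~\cite{CDHNSY}.

\paragraph{Surface area and noise sensitivity}
Write $\lambda_n$ and $\lambda_n^+$ for volume and surface area on
$\T^n = (\R/\Z)^n$. Take $X$ uniform on $\T^n$, and obtain $Y$ by adding an
independent centered Gaussian vector of covariance $2tI_n$. The
\emph{noise sensitivity} of $A$ is $\NS_t(A) = \Pr(1_A(X) \ne 1_A(Y))$. For
sets with $\calC^1$ boundary, Crofton's formula gives
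(see~\cite{KNOW,Neeman})
\begin{equation}\label{eq:crofton}
 \NS_t(A) \le \frac{2\sqrt t}{\sqrt\pi}\, \lambda_n^+(A).
\end{equation}
Neeman proved the following converse with $\xi(\eta)$ of order
$\eta/\sqrt{\log(1/\eta)}$.

\begin{theorem}\label{thm:torus}
Let $A \subset \T^n$ be a Borel set, let $t>0$ and let $0<\eta<1/2$. Some
open set $B$ satisfies $\lambda_n(A \symdiff B) \le \NS_t(A)/\eta$ and
\[
 \frac{2\sqrt t}{\sqrt\pi}\, \lambda_n^+(B) \le (1+\xi(\eta)) \NS_t(A),
\]
where $\xi$ depends only on $\eta$, and
$\xi(\eta) \le e^{-\Omega(1/\eta^2)}$ as $\eta \to 0$.
\end{theorem}

\begin{remark}
Only the constant in the exponent can be improved. Let $A \subset \T^1$ be
an arc of length $\ell = 2\sqrt{2t}/\eta$, with $t$ so small that
$\ell \le 1/2$. Translating $A$ by $h$ changes it on a set of measure at
most $2\min\{|h|,\ell\}$. So if $Z$ is a standard Gaussian variable,
\[
 \NS_t(A) \le 2\sqrt{2t}\; \E \min\{|Z|, 2/\eta\} < \eta \ell .
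\]
A set $B$ with $\lambda_1(A \symdiff B) \le \NS_t(A)/\eta$ therefore has
measure strictly between $0$ and $1$, and so has at least two boundary
points. This forces
$1+\xi(\eta) \ge \E|Z| / \E\min\{|Z|,2/\eta\} \ge 1 + e^{-O(1/\eta^2)}$.
\end{remark}

The proofs in~\cite{KNOW,Neeman} smooth $1_A$ and take $B$ to be a
superlevel set of the result. To reach the sharp constant, Neeman weights
the threshold by a density designed to cancel the Gaussian isoperimetric
function in a gradient bound of Bakry and Ledoux~\cite{BL}. He then
integrates this density, bounds the distance from $A$ to $B$ by a separate
argument, discards the thresholds for which that argument fails, and
estimates the loss from the asymptotics of the isoperimetric function.

Our proof has no threshold density to design or truncate. Let $U$ be the
set of points from which the noise has more than a given chance of changing
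sides. Two points outside $U$ and on opposite sides have very different
noise distributions, so they are at least some distance $w$ apart. A
suitable metric neighborhood of $A \setminus U$ then differs from $A$ only
inside $U$, and has surface area at most $\lambda_n(U)/w$. A single bound on
the measure of $U$ thus gives both conclusions. On the torus, all we need
to know about the noise is the total variation distance between two
Gaussians.

The decomposition into two stable parts and a remainder is borrowed from
conductance bounds for geometric random walks; see Lov\'asz and
Simonovits~\cite{LS} and Lov\'asz~\cite{Lovasz}. There it is used with a
fixed cutoff and followed by an isoperimetric inequality. The use of
averaging and the coarea formula to find a small boundary is classical, and
in this problem it is due to Kothari et al.~\cite{KNOW}. Our observation is
that the conductance argument, averaged uniformly over its cutoff, loses
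nothing in the constant.

The smaller error term also saves queries. Given small $\epsilon$ and
$\delta$, choose $\eta = \Theta(1/\sqrt{\log(1/\delta)})$ with
$\xi(\eta) \le \delta/3$, and choose $t$ so that
$q := 2S\sqrt{t/\pi}$ equals $\epsilon\eta/2$. If $A$ has $\calC^1$ boundary
and $\lambda_n^+(A) \le S$, then $\NS_t(A) \le q$ by~\eqref{eq:crofton}. If
$\NS_t(A) \le (1+\delta/3)q$, then Theorem~\ref{thm:torus} puts $A$ within
$\epsilon$ of a set with surface area at most $(1+\delta)S$. By Chebyshev's
inequality, $O(\delta^{-2}q^{-1})$ independent pairs $(X,Y)$ distinguish
$\NS_t(A) \le q$ from $\NS_t(A) > (1+\delta/3)q$. The tester therefore needs
$O(\epsilon^{-1}\delta^{-2}\sqrt{\log(1/\delta)})$ queries, compared with
$O(\epsilon^{-1}\delta^{-3})$ in~\cite{Neeman}.

\paragraph{Gaussian and other spaces}
Neeman's main theorem concerns diffusions on Riemannian manifolds, and we
prove it in that generality. Curvature enters only through a known total
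variation bound, Lemma~\ref{lem:tv}. In Gaussian space, as on the torus,
this bound is immediate and no gradient estimate is needed. For a general
diffusion we obtain it from the interpolation argument behind the
Bakry--Ledoux inequality. That inequality is quoted in~\cite{Neeman}; we
include its short proof, so that the only theorem quoted in our proof is
the coarea formula.

\section{Markov semigroups and total variation}

The setting is that of~\cite{Neeman}. Let $M$ be a smooth Riemannian
$n$-manifold with distance $d$. Let $(P_t)_{t \ge 0}$ be the Markov
semigroup generated by an operator $L$ equal to the Laplacian plus a smooth
vector field. Such an operator obeys the chain rule
\begin{equation}\label{eq:chain}
 L(F(u)) = F'(u)\, Lu + F''(u)\, |\grad u|^2 .
\end{equation}
Let $\mu$ be an invariant probability measure with density $\mu(x)$.
Like~\cite{Neeman}, we treat domains by the standard conventions of
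semigroup calculus~\cite{BL,Ledoux}: there is an algebra $\calA$ of bounded
smooth functions, dense in $L_1(\mu)$ and stable under $L$, $P_t$ and
composition with smooth functions, on which
$\frac{d}{dt}P_t = LP_t = P_tL$. These conventions are used only for the
general case of Lemma~\ref{lem:tv}.

Put $\sigma(E) = \int_E \mu(x)\, d\calH_{n-1}(x)$, where $\calH_{n-1}$ is
Hausdorff measure. Surface area and noise sensitivity are defined by
\[
 \mu^+(A) = \sigma(\partial A), \qquad
 \NS_t(A) = \int_M |P_t 1_A - 1_A| \, d\mu .
\]
The semigroup \emph{has curvature $R$} if
$|\grad P_t f| \le e^{-Rt} P_t|\grad f|$ for all $f \in \calA$ and
$t \ge 0$. We write
\[
 c_R(t) = \Big( 2\int_0^t e^{2Rs}\, ds \Big)^{-1/2},
\]
which is $((e^{2Rt}-1)/R)^{-1/2}$ for $R \ne 0$ and $(2t)^{-1/2}$ for
$R=0$.

Two examples are worth remembering. For the heat semigroup on $\T^n$, we
have $R=0$, and $P_tf(x)$ is the average of $f$ against the Gaussian with
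mean $x$ and covariance $2tI_n$. For the Ornstein--Uhlenbeck semigroup on
$\R^n$, the measure $\mu$ is standard Gaussian, $R=1$, and the mean and
covariance are $e^{-t}x$ and $(1-e^{-2t})I_n$.

Let $Z$ be a standard Gaussian variable, with density $\phi$ and
distribution function $\Phi$. For $0<\eta<1/2$, define $K = K(\eta)$ by
\begin{equation}\label{eq:K}
 \E \min\{2K|Z|,\ 1/\eta\} = 2 .
\end{equation}
There is a unique solution, since the left side increases continuously
from $0$ to $1/\eta$ as $K$ goes from $0$ to $\infty$.

\begin{theorem}\label{thm:main}
Let $P_t$ have curvature $R$. Let $A \subset M$ be a Borel set, let $t>0$
and let $0<\eta<1/2$. Some open set $B \subset M$ satisfies
\[
 \mu(A \symdiff B) \le \NS_t(A)/\eta
 \qquad\text{and}\qquad
 \mu^+(B) \le K(\eta)\, c_R(t) \NS_t(A).
\]
Moreover, $K(\eta) \le \sqrt{\pi/2}\,\big(1+e^{-\Omega(1/\eta^2)}\big)$ as
$\eta \to 0$.
\end{theorem}

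This implies Neeman's main theorem~\cite[Theorem~2.1]{Neeman}, in which $A$
has $\calC^1$ boundary and $K(\eta)$ is replaced by
\[
 \sqrt{\frac\pi2}\,
 \Big( 1 + \frac{\sqrt\pi\,\eta}{\sqrt{\log(1/\eta)}}\,(1+o(1)) \Big).
\]
(His proof also takes $\eta<1/2$; for larger $\eta$, see
Remark~\ref{rem:large}.) Theorem~\ref{thm:torus} is the case $M=\T^n$.

We use the coarea formula~\cite[Theorem~3.1]{Federer} in the following
form: if $\rho: M \to \R$ is $\ell$-Lipschitz and $\alpha<\beta$, then
\begin{equation}\label{eq:coarea}
 \int_\alpha^\beta \sigma(\{\rho = s\})\, ds
 = \int_{\{\alpha<\rho<\beta\}} |\grad\rho|\, d\mu
 \le \ell\, \mu(\{\alpha<\rho<\beta\}).
\end{equation}
It shows that a wide gap of small measure contains a small boundary.

\begin{lemma}\label{lem:gap}
Let $A, U \subset M$ be Borel sets and let $w>0$. Suppose that
$d(x,y) \ge w$ for all $x \in A \setminus U$ and $y \in A^c \setminus U$.
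Then some open set $B$ satisfies $A \symdiff B \subset U$ and
$\mu^+(B) \le \mu(U)/w$.
\end{lemma}

\begin{proof}
Let $\rho(x) = \min\{d(x, A\setminus U),\, w\}$, with
$d(x,\emptyset)=\infty$. This function is $1$-Lipschitz. Outside $U$, it
equals $0$ on $A$ and $w$ on $A^c$. By~\eqref{eq:coarea}, some
$s \in (0,w)$ has $\sigma(\{\rho=s\}) \le \mu(U)/w$. The set
$B=\{\rho<s\}$ agrees with $A$ outside $U$, and its boundary lies in
$\{\rho=s\}$.
\end{proof}

The gap will come from the fact that nearby points have similar noise
distributions. The bound we need is known; Kuwada and
Sturm~\cite[Corollary~2.4]{KS} prove it, in greater generality, using
coupling by reflection.

\begin{lemma}\label{lem:tv}
Let $P_t$ have curvature $R$, let $A$ be a Borel set, and put $c=c_R(t)$.
Then (a version of) $P_t1_A$ satisfies, for all $x,y \in M$,
\begin{equation}\label{eq:tv}
 P_t1_A(x) - P_t1_A(y) \le 2\Phi\big(c\, d(x,y)/2\big) - 1 .
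\end{equation}
\end{lemma}

\begin{proof}[Proof for the torus and for Gaussian space]
Take two Gaussians with covariance $\tau^2 I_n$ whose means are a distance
$h$ apart. The difference between the probabilities they give to a set is
largest for the half-space where the first density exceeds the second, and
there it equals $2\Phi(h/(2\tau))-1$. In both examples
$h/\tau = c\,d(x,y)$; on the torus, use lifts of $x$ and $y$ at distance
$d(x,y)$.
\end{proof}

\begin{proof}[Proof in general, following Bakry and Ledoux~\cite{BL}]
The function $I=\phi\circ\Phi^{-1}$ satisfies $I''=-1/I$. Let $f \in \calA$
take values in a compact subinterval of $(0,1)$, and put $u_s=P_{t-s}f$ and
$\Lambda_s=P_s(I(u_s))$. By~\eqref{eq:chain},
$\frac{d}{ds}\Lambda_s = -P_s(|\grad u_s|^2/I(u_s))$. The Cauchy--Schwarz
inequality and the curvature condition give
\[
 -\frac{d}{ds}\Lambda_s^2
 = 2\,P_s\big(I(u_s)\big)\, P_s\Big(\frac{|\grad u_s|^2}{I(u_s)}\Big)
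 \ge 2\,(P_s|\grad u_s|)^2
 \ge 2e^{2Rs}\,|\grad P_tf|^2 .
\]
Integrating over $[0,t]$ yields $|\grad P_tf| \le c\,\Lambda_0 = c\,I(P_tf)$,
which says that $\Phi^{-1}(P_tf)$ is $c$-Lipschitz. So $P_tf(x)-P_tf(y)$ is
at most the Gaussian measure of an interval of length $c\,d(x,y)$. The
centered interval has the largest measure, and this gives~\eqref{eq:tv}
with $f$ in place of $1_A$.

By density and smooth truncation, there are such functions $f_k$ with
$\sum_k \|f_k-1_A\|_{L_1(\mu)}<\infty$. Since $P_t$ is a contraction on
$L_1(\mu)$, the function $\limsup_k P_tf_k$ is a version of $P_t1_A$, and it
inherits the bound.
\end{proof}

It remains to decide which points to delete.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $c=c_R(t)$, $N=\NS_t(A)$ and $p=|P_t1_A-1_A|$, so that
$\int p\,d\mu=N$. For $r>0$, let
\[
 U_r = \{x \in M : p(x) > \Phi(-r)\}.
\]
Since $\Phi(-|Z|)$ is uniform on $[0,1/2]$, a point $x$ lies in $U_{|Z|}$
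with probability at most $2p(x)$. Hence $\E\,\mu(U_{|Z|}) \le 2N$. Comparing
with~\eqref{eq:K}, we find an $r>0$ for which
\begin{equation}\label{eq:U}
 \mu(U_r) \le N \min\{2Kr,\ 1/\eta\}.
\end{equation}
If $x \in A\setminus U_r$ and $y \in A^c\setminus U_r$, then
\[
 P_t1_A(x)-P_t1_A(y) = 1-p(x)-p(y) \ge 2\Phi(r)-1,
\]
so $d(x,y) \ge 2r/c$ by Lemma~\ref{lem:tv}. Lemma~\ref{lem:gap}
and~\eqref{eq:U} now give an open set $B$ with
\[
 \mu(A\symdiff B) \le \mu(U_r) \le N/\eta,
 \qquad
 \mu^+(B) \le \frac{c}{2r}\,\mu(U_r) \le KcN .
\]

To estimate $K$, put $a=1/(2\eta K)$ and keep only the event $|Z|\le a$
in~\eqref{eq:K}:
\[
 1 \ge K\,\E\big(|Z|\,1_{\{|Z|\le a\}}\big)
 = K\sqrt{2/\pi}\,\big(1-e^{-a^2/2}\big).
\]
By~\eqref{eq:K}, $K$ decreases as $\eta$ decreases. Thus $a=\Omega(1/\eta)$
as $\eta\to0$, and the bound on $K$ follows.
\end{proof}

\begin{remark}\label{rem:large}
The formula in Neeman's statement also makes sense for $1/2\le\eta<1$,
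where it asserts only that some finite constant $K(\eta)$ will do. For
completeness, uniform thresholding as in~\cite{KNOW} supplies one. Let
$g=P_t1_A$, which is $c$-Lipschitz by~\eqref{eq:tv}, and let
$\theta=(1-\eta)/4$. Fubini's theorem and~\eqref{eq:coarea} give
\[
 \int_0^1 \mu(A\symdiff\{g>s\})\,ds = N,
 \qquad
 \int_\theta^{1-\theta}\sigma(\{g=s\})\,ds
 \le c\,\mu(\{p>\theta\}) \le \frac{cN}{\theta}.
\]
By Markov's inequality, the set $B=\{g>s\}$ satisfies
$\mu(A\symdiff B)\le N/\eta$ and $\mu^+(B)\le cN/\theta^2$ for all
$s\in[0,1]$ outside a set of measure at most $\eta+3\theta<1$.
\end{remark}

\end{document}
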